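\documentclass[aps,pra,amsmath,amssymb,twocolumn,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{A heating-free merging scheme for Bose-Einstein condensates of K and Cs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a theoretical scheme that turns two separate Bose-Einstein condensates (BEC), e.g.\ of $^{39}$K and $^{133}$Cs, into a double condensate with identical density profiles. It works at constant magnetic field and does not require the interspecies interaction to be nulled. The samples are held in parallel layers, which are widened in a prescribed way as they come together. In two-dimensional mean-field theory we prove that the ground state is transferred exactly, and that the excess energy of any other state cannot grow, at any merging speed. In the Bose-Hubbard model the heating is at most half an on-site interaction energy per atom. For the three-dimensional Gross-Pitaevskii equations we prove an error bound that is uniform in the merging time and vanishes in the thin-layer limit. A tune-out trap alone, in contrast, obeys a speed limit. The scheme applies to all repulsive, miscible Bose mixtures and singles out one trap polarizability ratio, which for K-Cs occurs near 879.4 nm.
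\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Two overlapping condensates of different elements are the starting point for work on quantum mixtures and on dense samples of polar molecules \cite{Moses2015,Reichsoellner2017,Bigagli2024}. Some species can be condensed side by side in a common trap \cite{Warner2021}. Others have to be prepared apart and then brought together, and this last step can undo much of the cooling.

The K-Cs mixture is a case in point. Gr\"obner \textit{et al.}\ produced independent BECs of $9\times10^4$ $^{39}$K atoms and $4\times10^4$ Cs atoms in one apparatus \cite{Groebner2016}. With a later overlap in mind, they held K at 880.25 nm, the tune-out wavelength of Cs \cite{Arora2011}. This hides the K trap from the Cs sample, but it does not hide the K atoms. Since then, interspecies resonances \cite{Groebner2017,Bochenski2026}, Feshbach molecules \cite{Beulenkamp2025}, and ground-state molecules \cite{Zamarski2025} have been obtained, all from thermal samples. To our knowledge, overlapping K and Cs condensates have not been reported. Both are stable and miscible in a 1.5-G-wide window near 557 G. There the interspecies scattering length is about $83\,a_0$ and cannot be tuned away \cite{Beulenkamp2025}.

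The closest earlier work on merging is the Rb-Cs experiment of Reichs\"ollner \textit{et al.}\ \cite{Reichsoellner2017}. It relied on an interspecies zero crossing and on a transport lasting 1.5 s. Its authors suggested that time could be saved by merging parallel pancakes along their tight direction, and we take this geometry from them. On the theory side, excitation-free transport is known for two species that do not interact \cite{GueryOdelin2014}, whereas simulations with interspecies interactions show strong collective oscillations \cite{Pichery2023}. Shortcuts also exist for mixtures that already overlap, based on potentials proportional to the masses \cite{Meister2023} or on tunable interactions \cite{Li2026}. Finally, a potential can be reverse-engineered for a prescribed mean-field evolution \cite{Masuda2010}, but it must then be shaped in space and time for one particular state.

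In this work we show that two interacting condensates can be merged without heating by moving and relaxing two harmonic layer traps. The in-plane trap is static and may have any confining shape. Its strength must be \emph{inversely} proportional to the mass, and the layers must widen so that each species loses as much mean field from itself as it gains from the other. We find that such a merger can only lower the energy, whatever the state and the speed. We treat in turn the two-dimensional (2D) mean-field problem, the many-body lattice problem, and the three-dimensional (3D) mean-field problem. Our results are analytical, and we report no measurements or simulations.

\section{Theoretical setup}
\label{Setup}

We set $\hbar=1$ and label K by $j=1$ and Cs by $j=2$. The masses are $m_j$, the atom numbers $N_j$, and the couplings $g_{jk}=2\pi a_{jk}(1/m_j+1/m_k)$. We assume
\begin{equation}
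g_{jk}>0,\qquad g_{12}^2<g_{11}g_{22}.
\label{misc}
\end{equation}
With $\bm r=(x,y)$ and densities $n_j=N_j|\psi_j|^2$, the normalized wave functions obey the Gross-Pitaevskii (GP) equations
\begin{equation}
i\dot\psi_j=\Big[\frac{h}{m_j}-\frac{\partial_z^2}{2m_j}+W_j+\sum_kg_{jk}n_k\Big]\psi_j ,
\label{GP}
\end{equation}
where $h=-\frac12\nabla_{\bm r}^2+V(\bm r)$. The in-plane potential $V/m_j$ comes from light at which the polarizabilities have the ratio $\alpha_2/\alpha_1=m_1/m_2$. We only require that $V\ge0$ is locally bounded and tends to infinity at large $r$.

Layer $j$ has center $z_j(t)$ and width $\ell_j(t)$. With $\zeta_j=(z-z_j)/\ell_j$ and $\Omega_j=1/(m_j\ell_j^2)$, its total axial potential, gravity included, is
\begin{equation}
W_j=\tfrac12\big(\Omega_j-m_j\ell_j\ddot\ell_j\big)\zeta_j^2-m_j\ddot z_j\,z .
\label{W}
\end{equation}
This is the standard harmonic shortcut for transport and expansion \cite{Deffner2014}. We cut it off by hard walls at $|\zeta_j|=Z$, where $Z$ is fixed and as large as desired. The walls are a mathematical convenience that lets the layers be strictly separate at the start.

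Let $\chi$ be the normalized ground state of $\frac12(-\partial_\zeta^2+\zeta^2)$ on $(-Z,Z)$, with energy $e_0$, and put $A=\frac12(-\partial_\zeta^2+\zeta^2)-e_0$. The function $\chi$ is even. It decreases strictly for $\zeta>0$, because $\chi''=(\zeta^2-2e_0)\chi$ changes sign at most once there, while $\chi'(0)=0$ and $\chi'(Z)<0$. We pass to co-moving frames by writing $\psi_j=\ell_j^{-1/2}e^{i\theta_j}u_j(\bm r,\zeta_j,t)$ with
\begin{equation*}
\theta_j=m_j\dot z_jz+\tfrac12m_j\ell_j\dot\ell_j\zeta_j^2-\int^t\!\big(\tfrac12m_j\dot z_j^2+\Omega_je_0\big)dt .
\end{equation*}
Equation~(\ref{GP}) then becomes, without approximation,
\begin{equation}
i\dot u_j=\Big[\frac h{m_j}+\Omega_jA+\sum_kg_{jk}n_k\Big]u_j .
\label{moving}
\end{equation}
This is the Hamiltonian flow of
\begin{equation}
E=\sum_jN_j\Big\langle u_j,\Big(\frac h{m_j}+\Omega_jA\Big)u_j\Big\rangle+\frac12\sum_{jk}g_{jk}\!\int\! n_jn_k .
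\label{E}
\end{equation}

The layer parameters follow a path labeled by $\sigma\in[0,1]$. A merger of duration $T$ has $\sigma=s(t/T)$, where $s$ is a fixed non-decreasing $C^2$ ramp from 0 to 1 whose first two derivatives vanish at both ends. At $t=0$ and $t=T$, therefore, $E$ equals the laboratory energy up to a constant. We define the excess energy $\Delta E$ as $E$ minus its minimum at the same $\sigma$ and atom numbers. We consider solutions that conserve the norms and satisfy the work identity $\dot E=\dot\sigma\,\partial_\sigma E$, with the derivative taken at fixed $u_j$, as smooth solutions do.

For $G>0$, let $\phi(\bm r)$ be the normalized minimizer of $\mathcal E[\phi]=\langle\phi,h\phi\rangle+\frac G2\int|\phi|^4$. It is unique up to a phase, positive, bounded, and vanishes at infinity \cite{LSY2001}. It satisfies
\begin{equation}
L\phi=0,\qquad L=h+G\phi^2-\nu ,
\label{L}
\end{equation}
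where $\mu_j=\nu/m_j$ will be the chemical potentials. Since $\phi$ is positive and $V$ is confining, $L\ge0$ has a gap above its ground state $\phi$.

\section{Formation of a double BEC in two dimensions}
\label{TwoD}

\subsection{Balanced merging path}
\label{Path}

The layer profiles are $p_j(z)=\chi^2(\zeta_j)/\ell_j$, and the effective 2D couplings are $M_{jk}=g_{jk}\int p_jp_k\,dz$. Explicitly,
\begin{equation*}
M_{jj}=g_{jj}\gamma/\ell_j,\qquad M_{12}=g_{12}X(\ell_1,\ell_2,d),
\end{equation*}
with $\gamma=\int\chi^4d\zeta$, $X=\int p_1p_2\,dz$, and $d=z_1-z_2$. By Eq.~(\ref{misc}) and the Cauchy-Schwarz inequality, the matrix $M$ is positive definite. We call a path \emph{balanced} if
\begin{equation}
m_j\sum_kM_{jk}N_k=G,\qquad j=1,2,
\label{balance}
\end{equation}
with the same constant $G$ throughout. Axial confinement has been used before to set an effective nonlinearity \cite{Muga2009}, and layer separation to set an interspecies coupling \cite{KanaszNagy2015}. Mixtures whose components share one wave function are familiar from quantum droplets \cite{Petrov2015}.

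\textit{Result 1. For any masses, atom numbers, and couplings obeying Eq.~(\ref{misc}), and any $G>0$, there is a balanced $C^2$ path from separate layers to $d=0$. Along it $M_{12}$, $\ell_1$, and $\ell_2$ do not decrease.}

To see this, we denote the value of $X$ by $b$ and solve Eq.~(\ref{balance}) for the widths,
\begin{equation}
\ell_j(b)=\frac{\gamma\,m_jg_{jj}N_j}{G-m_jg_{12}N_k\,b},\qquad k\neq j .
\label{widths}
\end{equation}
Both widths increase with $b$, and at least one diverges at some $b_m>0$. It remains to solve
\begin{equation*}
\Phi(b,d)\equiv b-X\big(\ell_1(b),\ell_2(b),d\big)=0 .
\end{equation*}
The function $\Phi$ is $C^2$, since $\chi^2$, extended by zero, has a bounded and piecewise continuous second derivative.

At $d=0$ we have $X=\ell_2^{-1}\int\chi^2(\zeta)\chi^2(\zeta\ell_1/\ell_2)\,d\zeta$. This decreases with $\ell_1$, by symmetry also with $\ell_2$, and tends to zero if either width diverges. Hence $\partial_b\Phi(b,0)\ge1$, and $\Phi(b,0)$ has a single zero $b_*\in(0,b_m)$.

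As a convolution of even profiles that fall off strictly, $X$ has $\partial_dX<0$ for $0<d<Z(\ell_1+\ell_2)$ and vanishes beyond. Each $b\in(0,b_*)$ thus has exactly one solution $d(b)>0$. It tends to 0 as $b\to b_*$ and to $Z[\ell_1(0)+\ell_2(0)]$ as $b\to0$, where it joins the half-line of separate layers at $b=0$.

The gradient of $\Phi$ vanishes nowhere on this set. Indeed, $\partial_d\Phi>0$ for $0<b<b_*$ and $\partial_b\Phi\ge1$ at $(b_*,0)$. On the half-line $\partial_b\Phi=1$, because $X\ge0$ is minimal there. By the implicit function theorem the set is a $C^2$ curve, which proves Result 1. We parametrize it by $\sigma$ and keep Cs at rest, $z_2=0$.

In the limit $Z\to\infty$ the layers are Gaussian and the path is explicit. One has $\gamma=(2\pi)^{-1/2}$ and
\begin{equation}
d^2=2\bar\ell^{\,2}\ln\frac{\gamma}{b\,\bar\ell},\qquad \bar\ell^{\,2}=\frac{\ell_1^2+\ell_2^2}2 .
\label{gauss}
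\end{equation}

\subsection{Mean-field dynamics}
\label{MeanField}

The usual 2D model follows by restricting Eq.~(\ref{E}) to $u_j=\xi_j(\bm r,t)\chi(\zeta)$. We remove this restriction in Sec.~\ref{ThreeD}.

\textit{Result 2. On a balanced path and for every $T>0$, $\xi_j=\phi\,e^{-i\mu_jt}$ is an exact solution of the 2D model and is its ground state at all times. For any other solution, $\Delta E$ does not increase. If the atom numbers are $(1+\delta_j)N_j$ instead of the values $N_j$ for which the path was designed, then}
\begin{equation}
\Delta E(T)\le\Delta E(0)+\tfrac12\sum_jN_j\mu_j\delta_j^2 .
\label{robust}
\end{equation}

The first statement is immediate from Eqs.~(\ref{L}) and (\ref{balance}). For the others we use Eq.~(\ref{balance}) to eliminate $M_{11}$ and $M_{22}$ from the energy,
\begin{equation}
E=\sum_j\frac{N_j}{m_j}\mathcal E[\xi_j]-\frac{M_{12}N_1N_2}2\int\big(|\xi_1|^2-|\xi_2|^2\big)^2 .
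\label{key}
\end{equation}
Only $M_{12}$ depends on time, so that
\begin{equation}
\dot E=-\frac{\dot M_{12}N_1N_2}2\int\big(|\xi_1|^2-|\xi_2|^2\big)^2\le0 .
\label{work}
\end{equation}
Although a repulsion is being switched on, the traps do no positive work on any state.

Next we expand around $\phi$, in the manner of Ref.~\cite{Lassoued1999}. Let $\eta_j=|\xi_j|^2-\phi^2$ and $E_0=\mathcal E[\phi]\sum_jN_j/m_j$. Wrong atom numbers are included by taking $\|\xi_j\|^2=1+\delta_j$, which leaves Eq.~(\ref{work}) intact. Using Eq.~(\ref{balance}) once more gives $E=E_0+\sum_jN_j\mu_j\delta_j+Q_{\rm 2D}$ with
\begin{equation}
Q_{\rm 2D}=\sum_j\frac{N_j}{m_j}\langle\xi_j,L\xi_j\rangle+\frac12\sum_{jk}M_{jk}N_jN_k\!\int\!\eta_j\eta_k\ge0 .
\label{Q2D}
\end{equation}
For $\delta_j=0$ the minimum energy is thus $E_0$ along the entire path, and $\Delta E=Q_{\rm 2D}$ does not increase. In general,
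\begin{equation*}
\Delta E(T)\le Q_{\rm 2D}(T)\le Q_{\rm 2D}(0)=\Delta E(0)+\min Q_{\rm 2D}(0).
\end{equation*}
The trial state $\sqrt{1+\delta_j}\,\phi$ bounds the last term by $\frac12\sum_j(N_j/m_j)\delta_j^2\,G\int\phi^4$. Since $G\int\phi^4\le\nu$, Eq.~(\ref{robust}) follows. Number errors of 10\% therefore cost at most $0.005\,\mu_j$ per atom.

No other polarizability ratio can keep both profiles frozen. Suppose the in-plane potentials are $V_1$ and $\beta V_1$, with $V_1$ static and confining. Suppose also that $\xi_j$ equals a fixed, bounded, positive $\phi_j$ times a global phase while $M_{12}$ changes, and that $\phi_j$ vanishes at infinity. Subtracting the equation for $\xi_1$ at two times shows that $\Delta M_{11}N_1\phi_1^2+\Delta M_{12}N_2\phi_2^2$ is constant in space, and hence zero. Normalization then gives $\phi_1=\phi_2$, and the quantities $G_j=m_j\sum_kM_{jk}N_k$ are constant in time. Comparing the equations for the two species yields
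\begin{equation*}
(m_1-\beta m_2)V_1=(G_2-G_1)\phi_1^2+\text{const}.
\end{equation*}
The right-hand side is bounded and $V_1$ is not. Thus $\beta=m_1/m_2$ and $G_1=G_2$, which are exactly our conditions.

\subsection{Many-body dynamics in a lattice}
\label{ManyBody}

The sign in Eq.~(\ref{work}) survives quantum fluctuations. If $V$ contains an optical lattice, both species have the same Wannier functions. The single-band Hamiltonian on a finite connected lattice is then
\begin{align*}
\hat H={}&\sum_j\frac1{m_j}\sum_{\bm i\bm i'}h_{\bm i\bm i'}\hat b_{j\bm i}^\dagger\hat b_{j\bm i'}\\
&+\frac12\sum_{\bm i}\sum_{jk}U_{jk}\big(\hat n_{j\bm i}\hat n_{k\bm i}-\delta_{jk}\hat n_{j\bm i}\big),
\end{align*}
with negative hopping elements $h_{\bm i\bm i'}$ and $U_{jk}=IM_{jk}$. Here $I$ is the integral of the fourth power of the Wannier function. In this subsection $\phi$, $\nu$, $L$, and $E_0$ denote the lattice versions of the quantities above, with $G$ replaced by $IG$. The gap of $L$ is $\Delta_L$.

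\textit{Result 3. On a balanced path, for every pure or mixed initial state with atom numbers $N_j$, every lattice size, and every $T>0$,}
\begin{align}
\Delta E(T)&\le\Delta E(0)+E_q,\label{MB1}\\
\Delta_L\sum_j\frac{N_j^\perp(T)}{m_j}&\le\Delta E(0)+E_q .\label{MB2}
\end{align}
\textit{Here $E_q=\frac12\sum_jU_{jj}(0)N_j$, $\Delta E$ is measured from the exact many-body ground state, and $N_j^\perp$ is the mean number of atoms outside the orbital $\phi$.}

For the proof we define $\hat Q=\hat H+\frac12\sum_jU_{jj}N_j-E_0$ and $\delta\hat n_{j\bm i}=\hat n_{j\bm i}-N_j\phi_{\bm i}^2$. The number operators commute, so the algebra leading to Eqs.~(\ref{work}) and (\ref{Q2D}) gives the operator identities
\begin{align}
\hat Q&=\sum_{j,\bm i\bm i'}\frac{L_{\bm i\bm i'}}{m_j}\hat b_{j\bm i}^\dagger\hat b_{j\bm i'}+\frac12\sum_{jk,\bm i}U_{jk}\,\delta\hat n_{j\bm i}\,\delta\hat n_{k\bm i},\label{Qhat}\\
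\partial_t\hat Q&=-\frac{\dot U_{12}N_1N_2}2\sum_{\bm i}\Big(\frac{\hat n_{1\bm i}}{N_1}-\frac{\hat n_{2\bm i}}{N_2}\Big)^2\le0 .\label{Qdot}
\end{align}
Since $\hat Q$ differs from $\hat H$ by a number, $\langle\hat Q\rangle$ does not increase. Both terms in Eq.~(\ref{Qhat}) are non-negative, so the left-hand sides of Eqs.~(\ref{MB1}) and (\ref{MB2}) are at most $\langle\hat Q\rangle_T\le\langle\hat Q\rangle_0$. The state with all atoms in $\phi$ has $\langle\delta\hat n_{j\bm i}^2\rangle\le N_j\phi_{\bm i}^2$. The lowest eigenvalue of $\hat Q(0)$ is therefore at most $E_q$, and $\langle\hat Q\rangle_0\le\Delta E(0)+E_q$. This proves Result 3.

By Eq.~(\ref{balance}), $E_q=\frac12IG(1/m_1+1/m_2)$. If the atom numbers grow at fixed $IG$ and fixed lattice, a merger starting from the ground state thus leaves only a bounded number of atoms outside the double condensate.

Equation~(\ref{Qdot}) is also useful in the Mott regime, where atom pairs are prepared for association. Consider a uniform periodic square lattice with $\mathcal N=N_1=N_2$ sites. Let $J$ be the larger of the two tunneling energies and $\lambda$ the smaller eigenvalue of the matrix $U_{jk}(T)$. Assume $\lambda_J\equiv\lambda/2-12J>0$. We show that the final fraction of sites not holding exactly one K-Cs pair is at most
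\begin{equation}
\Big(\frac{16J}{\lambda_J}+\sqrt{\frac{\Delta E(0)}{\mathcal N\lambda_J}}\,\Big)^2 .
\label{pairs}
\end{equation}

That fraction is bounded by $q=\mathcal N^{-1}\sum_{j\bm i}\langle\delta\hat n_{j\bm i}^2\rangle$, where now $\delta\hat n=\hat n-1$. Up to a constant, $\hat Q$ is the hopping energy plus the last term of Eq.~(\ref{Qhat}). This sum vanishes in the unit-filling Fock state. By Eq.~(\ref{Qdot}), its final expectation value is at most $\Delta E(0)$.

For one species and one bond, let $q_b=\langle\delta\hat n_{\bm i}^2+\delta\hat n_{\bm i'}^2\rangle$. The operator $\hat b_{\bm i}^\dagger\hat b_{\bm i'}+\text{H.c.}$ maps $|1,1\rangle$ to an orthogonal vector of norm 2. On the complement of $|1,1\rangle$, which has probability at most $q_b$, it is bounded by $\hat n_{\bm i}+\hat n_{\bm i'}\le3(\delta\hat n_{\bm i}^2+\delta\hat n_{\bm i'}^2)$. Its expectation value is therefore at most $4\sqrt{q_b}+3q_b$ in modulus.

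We sum over the $2\mathcal N$ bonds and both species, using $\sum q_b=4\mathcal Nq$ and the Cauchy-Schwarz inequality. The hopping energy is then at least $-\mathcal NJ(16\sqrt q+12q)$, while the interaction is at least $\mathcal N\lambda q/2$. Hence $\lambda_Jq\le16J\sqrt q+\Delta E(0)/\mathcal N$, which gives Eq.~(\ref{pairs}). For ground-state samples with $J=\lambda/400$, the pair filling exceeds 99\% at any merging speed.

\section{Formation of a double BEC in three dimensions}
\label{ThreeD}

\subsection{Error bound and energy splitting}
\label{Splitting}

Real layers can be excited along $z$, and we now bound this effect. We fix the masses, atom numbers, scattering lengths, $Z$, the balanced path, and the ramp $s$. We then widen the in-plane trap by setting $V(\bm r)=\epsilon\tilde V(\sqrt\epsilon\,\bm r)$ with fixed $\tilde V$. With $\mu=\mu_2$ and $\Omega=\Omega_2(0)$, the parameter $\epsilon$ is proportional to the usual quasi-2D parameter $\mu/\Omega$. We write $N=N_1+N_2$.

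\textit{Result 4. There are constants $\epsilon_0$ and $C$, independent of $T$, such that the following holds for all $\epsilon<\epsilon_0$ and all $T>0$. If the separate layers start in the ground state of the 3D energy (\ref{E}), the solution of Eq.~(\ref{GP}) satisfies}
\begin{equation}
\frac{\Delta E(T)}{N\mu}\le C\epsilon\Big[\sqrt\epsilon+\frac1{(1+\Omega T)^2}\Big].
\label{main}
\end{equation}
\textit{At all times during and after the merger, $\|u_j-\phi\chi\|^2\le C\epsilon$ up to a global phase.}

In particular, the normalized column densities of the two species agree to order $\sqrt\epsilon$ in the $L^1$ norm. Dimension reduction is commonly proved on a fixed time interval \cite{BenAbdallah2005}. Here the monotonicity of Sec.~\ref{MeanField} lets us cover sudden and arbitrarily slow mergers alike.

For the proof we rescale $\bm r$ by $\sqrt\epsilon$ and $t$ by $\epsilon$. Equation~(\ref{moving}) keeps its form, with $V$ replaced by $\tilde V$ and $\Omega_j$ by $\Omega_j/\epsilon$. For the rest of this section $\Omega_j$ denotes this large quantity. The functions $\phi$ and $\chi$ no longer depend on $\epsilon$, and the duration is $\tau=\epsilon T$. Primes are derivatives with respect to $\sigma$. All constants, including those in $O(\cdot)$, are independent of $\epsilon$, $\tau$, and $\sigma$.

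We decompose $u_j=\xi_j(\bm r)\chi+w_j$, with $w_j$ orthogonal to $\chi$ at every $\bm r$. We put $\|w\|_A^2=\langle w,Aw\rangle$, $\delta n_j=n_j-N_j\phi^2p_j$, and
\begin{equation*}
f_j(\zeta,\sigma)=\sum_kg_{jk}N_k\,p_k(z_j+\ell_j\zeta)-\frac G{m_j}.
\end{equation*}
The function $f_j$ and its first two $\sigma$ derivatives are bounded. The balance condition says precisely that $\int f_j\chi^2d\zeta=0$. Expanding Eq.~(\ref{E}) gives the exact identity $E-E_0=Q+\Lambda$, where
\begin{align*}
Q&=Q_\parallel+\sum_jN_j\Omega_j\|w_j\|_A^2,\\
Q_\parallel&=\sum_j\frac{N_j}{m_j}\langle u_j,Lu_j\rangle+\frac12\sum_{jk}g_{jk}\!\int\!\delta n_j\delta n_k\ge0,\\
\Lambda&=\sum_jN_j\langle u_j,\phi^2f_ju_j\rangle .
\end{align*}
The gap of $A$ implies
\begin{equation}
\|w_j\|+\|\partial_\zeta w_j\|\le C\sqrt{\epsilon Q}.
\label{wbound}
\end{equation}
The part $\xi_j\chi$ alone does not contribute to $\Lambda$, so $|\Lambda|\le C\sqrt{\epsilon Q}$. Consequently every state with $E\le E_0$ has $Q\le C\epsilon$. This includes the ground state at each $\sigma$, since $u_j=\phi\chi$ has $E=E_0$.

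From now on we assume $Q\le1$. At each instant we choose the phase of $u_j$ so that $c_j=\langle\phi\chi,u_j\rangle\ge0$. The operator $L+A$ has a gap above $\phi\chi$ and controls the gradient. Hence
\begin{equation}
1-c_j\le CQ,\qquad\|u_j-\phi\chi\|_{H^1}\le C\sqrt Q .
\label{H1}
\end{equation}
Together with Eq.~(\ref{wbound}) this yields
\begin{equation}
\Lambda=2\sum_jN_j\,\mathrm{Re}\langle\phi^3f_j\chi,w_j\rangle+O(\sqrt\epsilon\,Q).
\label{Lambda}
\end{equation}
The same formula holds for $\partial_\sigma\Lambda$ with $f_j'$ in place of $f_j$, because $f_j'$ also has zero mean.

The linear term in Eq.~(\ref{Lambda}) deforms each layer by the real function
\begin{equation*}
Y_j=-\Omega_j^{-1}\phi^3A^{-1}(f_j\chi),
\end{equation*}
which is well defined as $f_j\chi$ is orthogonal to $\chi$. The functions $Y_j$, $Y_j'$, and $Y_j''$ are $O(\epsilon)$ in $L^2$, in $L^\infty$, and in $\|\cdot\|_A$. We introduce
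\begin{align*}
E_d&=\sum_jN_j\Omega_j\|Y_j\|_A^2=O(\epsilon),\\
S&=\sum_jN_j\Omega_j\|w_j-Y_j\|_A^2,
\end{align*}
and $D=E-E_0+E_d$. Completing the square gives
\begin{equation}
D=S+Q_\parallel+O(\sqrt\epsilon\,Q).
\label{D}
\end{equation}
At the ground state, Eq.~(\ref{D}) shows $D\ge-C\epsilon^{3/2}$. For the normalized trial state $\phi\chi+Y_j$ one has $S+Q_\parallel=O(\epsilon^2)$ and $Q=O(\epsilon)$, so $D\le C\epsilon^{3/2}$. Therefore, for every state,
\begin{equation}
D=\Delta E+O(\epsilon^{3/2}).
\label{DE}
\end{equation}

\subsection{Bound for all durations}
\label{AllT}

We first differentiate the interaction term in $Q_\parallel$. Write $\delta n_j=N_j(\eta_j\chi^2+\rho_j)/\ell_j$, with $\eta_j=|\xi_j|^2-\phi^2$ and $\rho_j=2\chi\,\mathrm{Re}(\xi_j^*w_j)+|w_j|^2$. The embedding $H^1\subset L^6$, H\"older's inequality, and Eqs.~(\ref{wbound}) and (\ref{H1}) give
\begin{align*}
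\|\eta_j\|_3+\|\rho_j\|_3&\le C\sqrt Q,\\
\|\rho_j\|_{3/2}+\|\partial_\zeta\rho_j\|_{3/2}&\le C\sqrt{\epsilon Q}.
\end{align*}
At fixed $u_j$ we have $\partial_\sigma\delta n_j=-\partial_z[(z_j'+\ell_j'\zeta_j)\delta n_j]$, where $|\zeta_j|\le Z$. In $\int\delta n_k\,\partial_\sigma\delta n_j$, every term containing some $\rho$ is $O(\sqrt\epsilon\,Q)$. To see this, place $\rho$ or $\partial_\zeta\rho$ in $L^{3/2}$, choosing the differentiated factor if there are two, and place the other factor in $L^3$. The remaining terms are those of the 2D model. They sum to $-\frac12M_{12}'N_1N_2\int(\eta_1-\eta_2)^2\le0$. Thus
\begin{equation}
\partial_\sigma Q_\parallel\le C\sqrt\epsilon\,Q .
\label{Qpar}
\end{equation}

For the other parts of $D$ we use Eq.~(\ref{Lambda}) and $\phi^3f_j'\chi=-\Omega_j'AY_j-\Omega_jAY_j'$. Their derivatives add up to
\begin{equation*}
\sum_jN_j\Omega_j'\|w_j-Y_j\|_A^2+\Pi+O(\sqrt\epsilon\,Q),
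\end{equation*}
where
\begin{equation*}
\Pi=-2\sum_jN_j\Omega_j\,\mathrm{Re}\langle AY_j',w_j-Y_j\rangle .
\end{equation*}
The layers widen, so $\Omega_j'\le0$. The work identity now gives
\begin{equation}
\dot D\le\dot\sigma\,\big(\Pi+C\sqrt\epsilon\,Q\big),\qquad|\Pi|\le C\sqrt{\epsilon S}.
\label{Ddot}
\end{equation}

We have $Q\le Q_\parallel+2S+2E_d$ and $S\le2Q+2E_d$. For small $\epsilon$ and a suitable constant $C_1$, Eq.~(\ref{D}) then shows that $\tilde D=D+C_1\epsilon$ satisfies $Q+S+\epsilon\le C\tilde D$. Equation~(\ref{Ddot}) becomes $d\tilde D/dt\le C\dot\sigma\tilde D$. Since $\int\dot\sigma\,dt=1$ regardless of the duration, and $\tilde D(0)=O(\epsilon)$, we obtain
\begin{equation}
Q,\ S,\ D\le C\epsilon .
\label{apriori}
\end{equation}
For small $\epsilon$ this keeps $Q$ below 1, so by continuity our assumption holds at all times. With Eq.~(\ref{H1}) it proves the last statement of Result 4. It also gives $\Delta E(T)\le C\epsilon$.

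\subsection{Improvement for smooth ramps}
\label{Smooth}

It remains to exploit the fast oscillation of $\Pi$. Consider
\begin{equation*}
P=2\sum_jN_j\,\mathrm{Im}\big(c_j^*\langle Y_j',u_j\rangle\big),
\end{equation*}
which does not depend on the global phases. After removing the phase $e^{-i\mu_jt}$, Eq.~(\ref{moving}) reads
\begin{equation*}
i\dot u_j=\Big[\frac L{m_j}+\Omega_jA+\phi^2f_j+\sum_kg_{jk}\delta n_k\Big]u_j .
\end{equation*}
We project this on $Y_j'$. The terms $\langle Y_j',Lu_j\rangle$, $\langle Y_j',\delta n_ku_j\rangle$, and $\langle Y_j',\phi^2f_j(u_j-\phi\chi)\rangle$ are all $O(\epsilon\sqrt Q)$. For the first we use the Cauchy-Schwarz inequality for $L\ge0$ and $\langle\phi^3,L\phi^3\rangle=2\int\phi^4|\nabla\phi|^2<\infty$. For the second we use $\|\delta n_k\|^2\le CQ$. With Eq.~(\ref{apriori}) we are left with
\begin{equation*}
\langle Y_j',\dot u_j\rangle=-i\Omega_j\langle AY_j',w_j-Y_j\rangle+O(\epsilon^{3/2}).
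\end{equation*}
Furthermore $\dot c_j=O(1)$, $c_j=1+O(\epsilon)$, and $\langle Y_j',u_j\rangle=O(\epsilon^2)$. Because $Y_j$ is real, $u_j$ can be replaced by $w_j-Y_j$ in $\mathrm{Im}\langle Y_j',u_j\rangle$ and $\mathrm{Im}\langle Y_j'',u_j\rangle$. As $\|w_j-Y_j\|\le C\sqrt{\epsilon S}$, it follows that
\begin{equation*}
|P|\le C\epsilon^{3/2}\sqrt S,\qquad|\dot P-\Pi|\le C\epsilon^{3/2}\big(1+\dot\sigma\sqrt S\big).
\end{equation*}

We insert this into Eq.~(\ref{Ddot}) and integrate $\dot\sigma\dot P$ by parts. The quantities $\max\dot\sigma$, $\int|\ddot\sigma|dt$, and $\int\dot\sigma^2dt$ are each at most $C/\tau$, and $D(0)=O(\epsilon^{3/2})$ by Eq.~(\ref{DE}). With $S_m$ the maximum of $S$ during the merger, we find
\begin{equation*}
D(t)\le C\epsilon^{3/2}\big(1+\sqrt{S_m}/\tau\big).
\end{equation*}
Equation~(\ref{D}) gives $S\le D+C\epsilon^{3/2}$, so $S_m$ obeys the same inequality. Solving it, both $S_m$ and $D$ are at most $C(\epsilon^{3/2}+\epsilon^3/\tau^2)$. We set $\tau=\epsilon T$ and combine this with Eqs.~(\ref{DE}) and (\ref{apriori}). Since $N\mu$ is a constant in the rescaled units, Eq.~(\ref{main}) follows and the proof is complete.

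\section{Parameters for potassium and cesium}
\label{Parameters}

For $^{39}$K and $^{133}$Cs the in-plane light must have $\alpha_{\rm Cs}/\alpha_{\rm K}=0.293$. We estimate its wavelength for linear polarization from $\alpha=\alpha_{\rm core}+\sum_if_i/(\omega_i^2-\omega^2)$, in atomic units. For Cs we take $\alpha_{\rm core}=16$ and oscillator strengths 0.345 and 0.716 at 894.59 and 852.35 nm. For K we take a total strength of 1.00 at 767.8 nm, which gives $\alpha_{\rm K}\approx1.2\times10^3$. The required ratio occurs near 879.4 nm, less than 1 nm below the tune-out wavelength. The two axial potentials can be composed from 1064-nm light and tune-out light.

As an illustration for the 557-G window we assume $a_{11}=400\,a_0$ and $a_{22}=200\,a_0$, together with $a_{12}=83\,a_0$ \cite{Beulenkamp2025}. We take Gaussian layers with $N_1=2\times10^4$ and $N_2=4\times10^4$, so that both start with the same width, $\ell=0.25\ \mu$m. Equation~(\ref{widths}) becomes $\ell_j=\ell/(1-\kappa_jb\ell/\gamma)$ with $\kappa_1=0.268$ and $\kappa_2=0.458$. By Eq.~(\ref{gauss}), $d=0$ is reached at $b\ell/\gamma=0.727$. The K layer thus widens by a factor of 1.24 and the Cs layer by a factor of 1.50. The frequencies $\Omega_j/2\pi$ drop from 4.2 to 2.7 kHz for K and from 1.2 to 0.54 kHz for Cs.

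For a harmonic in-plane trap with Thomas-Fermi radius $R=60\ \mu$m, the chemical potentials are $2\pi\times390$ Hz and $2\pi\times114$ Hz. The in-plane frequency for Cs is $\omega=2\pi\times2.2$ Hz. The ratios $\mu_j/\Omega_j$ stay between 0.09 and 0.21.

We compare this with the tune-out strategy, in which the Cs trap is left untouched and Cs responds only to the mean field of K. That strategy has a speed limit. Let the force exerted by K never exceed $F$, and let Cs start in its isolated ground state. Denote by $e(t)$ the energy per Cs atom above that state, not counting the K mean field, and by $v$ the rms flow velocity. Removing the phase of the wave function removes the flow energy and cannot lead below the ground state, so $e\ge m_2v^2/2$. The power supplied by K obeys $\dot e\le Fv\le F\sqrt{2e/m_2}$, whence $v\le Ft/m_2$. By the continuity equation, the rms radius of the cloud changes no faster than $v$. If that radius is larger by $\Delta r$ in the joint ground state, reaching it takes
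\begin{equation}
T\ge\sqrt{2m_2\,\Delta r/F},
\label{limit}
\end{equation}
however the K trap is moved.

We evaluate Eq.~(\ref{limit}) for the 2D example in the Thomas-Fermi approximation, with fixed layer widths and a rigid K profile. Then $F=\kappa_2m_2\omega^2R$. The final Cs density is proportional to $(c-r^2/R^2)_+-\kappa_2(1-r^2/R^2)_+$ with $c=\sqrt{1+\kappa_2}$. Its mean square radius is $R^2(c^3-\kappa_2)/3$, compared with $R^2/3$ initially. This gives $\Delta r=0.081R$ and $T\ge0.6/\omega\approx43$ ms, a bound that grows as $R^2$ at fixed atom numbers. The balanced merger has no such limit. The only time scale in Eq.~(\ref{main}) is the inverse axial frequency, here at most 0.3 ms, and it does not depend on $R$.

\section{Conclusions and Outlook}
\label{Conclusions}

We have shown how two independently prepared condensates can be converted into a double condensate with a common profile. Compared with the tune-out proposal of Ref.~\cite{Groebner2016}, the scheme removes the excitation caused by the second species itself. Compared with the method of Ref.~\cite{Reichsoellner2017}, it needs neither an interspecies zero crossing nor a slow transport. The reason is Eq.~(\ref{key}): along a balanced path, the only time-dependent term in the energy is a square with a decreasing coefficient.

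These are statements about standard models, and they do not replace an experiment. We have not improved on the measured atom numbers, and we assume that two condensed layers are available at a common magnetic field. Three-body loss, photon scattering, and confinement-induced resonances are neglected. The many-body results are restricted to one band. Result 4 is asymptotic, and we have not evaluated $C$ or $\epsilon_0$. It therefore does not certify a numerical value of the residual heating for the parameters of Sec.~\ref{Parameters}.

A first test could compare the in-plane breathing amplitude after a merger with and without the width ramp of Eq.~(\ref{widths}). With a lattice of the same 879.4-nm light added, Eq.~(\ref{pairs}) shows that two good Mott insulators remain a good array of atom pairs. These pairs could then be associated at the 361.7-G resonance \cite{Beulenkamp2025} and transferred to the KCs ground state \cite{Zamarski2025}.

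\end{document}
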